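\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\PP}{{\mathbf{P}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cX}{{\mathcal{X}}}
\newcommand{\id}{{\mathrm{id}}}
\renewcommand{\qedsymbol}{{\it Q.E.D.}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{mthm}[equation]{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\title{Meromorphic Maps of Order at Most Two\\ and the Structure of the Image Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Noguchi and Winkelmann proved that a K\"ahler surface is rational if it
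receives a non-degenerate meromorphic map from $\C^2$ of order less than two.
Campana and Winkelmann obtained rational connectedness in every dimension.
We go beyond these results in two directions.
First, we remove the K\"ahler condition: {\it a compact complex surface
receives such a map if and only if it is rational or bimeromorphic to a Hopf
or an Enoki surface.} Growth $o((\log r)^2)$ forces rationality, and this
bound is sharp.
Second, we treat the critical order two in every dimension.
{\it If $X$ is compact K\"ahler and the order function of a non-degenerate
meromorphic map $f:\C^m\to X$ is $O(r^2)$ uniformly in the choice of the
origin, then the map induced to the rational quotient of $X$ factors through
a complex torus.} In particular, a non-uniruled $X$ receives such a map
exactly when it is a meromorphic image of a torus.
\end{abstract}

\section{Introduction and main results.}

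Let $(X,\omega)$ be a connected compact hermitian manifold and
$f:\C^m\to X$ a meromorphic map with indeterminacy set $I(f)$.
We call $f$ {\it non-degenerate} if $df$ is surjective at some point.
Put $\alpha=dd^c\|z\|^2$. Write $B(a,r)$ for the open ball with center $a$
and radius $r$, and $B(r)=B(0,r)$. Set
$$
\nu_f(a,r)=\frac{1}{r^{2m-2}}\int_{B(a,r)}f^*\omega\wedge\alpha^{m-1}.
$$
The {\it order function} and the {\it order} of $f$ are
$$
T_f(r)=\int_1^r\nu_f(0,t)\frac{dt}{t},\qquad
\rho_f=\limsup_{r\to\infty}\frac{\log T_f(r)}{\log r}.
$$
We say that $f$ is {\it uniformly quadratic} if $T_{f(a+\,\cdot\,)}(r)\le Cr^2$
for all $a\in\C^m$ and $r\ge1$, with a single constant $C$.
Covering balls by unit balls, one sees that this is equivalent to
\begin{equation}\label{unif}
\sup_{a\in\C^m}\nu_f(a,1)<\infty.
\end{equation}
The choice of $\omega$ affects neither $\rho_f$ nor \eqref{unif}.

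\begin{ex}\label{examples}
(i) Rational maps into projective manifolds, and holomorphic maps with
bounded derivative, are uniformly quadratic.

(ii) Call $X$ a {\it meromorphic image} of a complex torus $A=\C^m/\Gamma$ if
there is a non-degenerate meromorphic map $A\to X$.
The induced map $\C^m\to X$ is then uniformly quadratic, by periodicity.
For the natural map onto a Kummer surface, the indeterminacy set is a lattice
and the derivative is unbounded.
\end{ex}

Suppose that $X$ is K\"ahler of dimension $n$ and that $f:\C^n\to X$ is
non-degenerate with $\rho_f<2$. Noguchi and Winkelmann \cite{nw} proved that
$X$ is rational if $n=2$, and they showed by a Hopf surface that this fails for
non-K\"ahler surfaces. Amemiya treated further diagonal Hopf surfaces
(see \cite[\S7]{cw}). Campana and Winkelmann \cite{cw} proved that $X$ is
rationally connected for every $n$.
At order two, a theorem of Campana and P\u aun \cite{cp} for holomorphic $f$
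shows that $K_X$ has numerical dimension zero if it is pseudoeffective.
That conclusion does not separate tori from other manifolds with trivial
canonical bundle.

For surfaces we obtain the following.

\begin{mthm}\label{main}
Let $X$ be a compact complex surface.
\begin{enumerate}
\item[\rm(i)] There is a non-degenerate meromorphic map $f:\C^2\to X$ with
$\rho_f<2$ if and only if $X$ is rational or bimeromorphic to a Hopf or an
Enoki surface.
\item[\rm(ii)] If some non-degenerate meromorphic map $f:\C^2\to X$ satisfies
$$\liminf_{r\to\infty}\frac{T_f(r)}{(\log r)^2}=0,$$
then $X$ is rational. Every Hopf surface receives a non-degenerate map with
$T_f(r)=O((\log r)^2)$.
\item[\rm(iii)] If $X$ is K\"ahler, it receives a uniformly quadratic
non-degenerate meromorphic map from $\C^2$ if and only if it is a meromorphic
image of a two-dimensional complex torus.
\end{enumerate}
\end{mthm}

Part (iii) comes from a result in arbitrary dimension. A compact K\"ahler
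manifold $X$ has a {\it rational quotient} $\pi:X\to R$. This is an almost
holomorphic map with rationally connected general fibers, whose base we choose
to be a compact K\"ahler manifold. The base is not uniruled
(cf.\ \cite[\S3]{cw}). The theorem of \cite{cw} says that $R$ is a point when
$\rho_f<2$. At the critical order we can describe both $R$ and the map.

\begin{thm}\label{crit}
Let $X$ be a compact K\"ahler manifold with rational quotient $\pi:X\to R$,
and let $k=\dim R$. Let $f:\C^m\to X$ be a uniformly quadratic non-degenerate
meromorphic map. Then $\pi\circ f$ factors as
$$
\C^m\longrightarrow\C^k\longrightarrow\C^k/\Gamma\longrightarrow R,
$$
where the first map is linear and surjective, $\Gamma$ is a lattice of rank
$2k$, and the last map is meromorphic and generically finite.

In particular, if $X$ is not uniruled, such an $f$ exists if and only if $X$ is
a meromorphic image of a complex torus.
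\end{thm}

For instance, a K3 surface of Picard number less than $16$ receives no such
map, because its transcendental lattice is too large to embed in the second
cohomology of a two-dimensional torus.

Parts (i) and (ii) of the Main Theorem come from the next result, which
determines the least possible order for every non-K\"ahler surface.
That order is $0$, $4$ or $\infty$.

\begin{thm}\label{nonk}
Let $X$ be a non-K\"ahler compact complex surface with minimal model $S$.
A non-degenerate meromorphic map $f:\C^2\to X$ exists if and only if $S$ is a
Hopf, an Enoki or a Kodaira surface. In these cases the following bounds hold
for large $r$, with positive constants $c$ and $C$.
$$
\begin{array}{l|l|l}
S&\text{for some such }f&\text{for every such }f\\ \hline
\text{Hopf}&T_f(r)\le C(\log r)^2&T_f(r)\ge c(\log r)^2\\
\text{Enoki}&T_f(r)\le C(\log r)^3&T_f(r)\ge c(\log r)^2\\
\text{Kodaira}&T_f(r)\le Cr^4&T_f(r)\ge cr^4
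\end{array}
$$
\end{thm}

Theorem \ref{crit} rests on a periodicity theorem which makes no assumption on
the canonical bundle.

\begin{thm}\label{key}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let
$f:\C^n\to X$ be a uniformly quadratic meromorphic map. Suppose that
$f^*\omega^n\ge c\,\alpha^n$ outside $I(f)$, for some $c>0$.
Then $f$ is invariant under a lattice of translations of rank $2n$.
\end{thm}

\begin{rmk}
(i) The existence statement in Theorem \ref{nonk} follows from known results;
for class VII see Forstneri\v c and L\'arusson \cite{fl}. Our contribution
there is the table. To know that the list of class VII surfaces is complete, we
use the global spherical shell theorem, proved recently in the preprints
\cite{gss} and \cite{vii}. It enters only the ``only if'' part of Theorem
\ref{nonk}, and through it parts (i) and (ii) of the Main Theorem.

(ii) Our map into Hopf and Enoki surfaces is induced by
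$(z,w)\mapsto(z,1+zw)$, the map of \cite{nw}. It is assigned order $1$ in the
arXiv version of \cite{nw} and in \cite{cw}, but its order is in fact $0$.
The lower estimate in \cite[\S3]{nw} replaces $1+zw$ by its imaginary part,
which bounds the integrand only from above.

(iii) In the proof of Theorem \ref{key} we extend a local symmetry to a maximal
ball and pass to a half-space at a boundary point. This scheme is modelled on
the construction of non-expansive half-spaces by Boyle and Lind \cite{bl}.

(iv) We have not been able to replace \eqref{unif} by the weaker assumption
$T_f(r)=O(r^2)$; see \S5.
\end{rmk}

\section{Proof of Theorem \ref{key}.}

In this section $(X,\omega)$ is compact K\"ahler of dimension $n$.
When we say that meromorphic maps $g_j$ converge on an open set, we mean that
on each compact subset they are holomorphic for large $j$ and converge
uniformly.

\subsection{Compactness.}

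\begin{lem}\label{weak}
Let $g_j:\C^m\to X$ be meromorphic maps with
$\sup_{j,a}\nu_{g_j}(a,1)<\infty$. Then a subsequence converges outside a
nowhere dense analytic set $Z_0\subset\C^m$.
\end{lem}

\begin{proof}
We first find $\varepsilon>0$ with the following property: if $g$ is
meromorphic and $\nu_g(a,5r)<\varepsilon$, then $g$ is holomorphic on $B(a,r)$
and $|dg|\le C/r$ on $B(a,r/2)$. We may take $r=1$.

Cover $X$ by finitely many coordinate balls, each relatively compact in a
chart. Choose $\delta>0$ so that every set of diameter at most $2\delta$ lies
in one of them. By the mean value inequality \cite[Lemma 4.3.1]{ms}, there is
$\varepsilon_1>0$ such that a holomorphic disc in $X$ of area less than
$\varepsilon_1$ maps the concentric disc of half the radius onto a set of
diameter less than $\delta$.

Let $z\in B(a,1)\setminus I(g)$. By Crofton's formula, $\nu_g(z,4)$ is the mean
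area of $g$ on $L\cap B(z,4)$, where $L$ runs over the complex lines through
$z$. This mean is at most $C\varepsilon$. If $\varepsilon$ is small, it follows
that $\mathrm{dist}(g(z'),g(z))<\delta$ for all $z'$ in a subset of $B(a,1)$
with more than half of its volume. Two such subsets meet, so
$g(B(a,1)\setminus I(g))$ has diameter at most $2\delta$. Riemann's extension
theorem and the Cauchy estimates now give the property.

Pass to a subsequence such that $g_j^*\omega$ converges weakly to a closed
positive current $T$. The set $Z_0$ where the Lelong number of $T$ is at least
$\varepsilon$ is a nowhere dense analytic set, by Siu's theorem \cite{siu74}.
Near each point outside $Z_0$, the maps $g_j$ with $j$ large are holomorphic
with uniformly bounded derivatives. We conclude by the Arzel\`a--Ascoli theorem.
\end{proof}

Fix $K>0$. Let $\cF$ be the set of meromorphic maps $g:\C^n\to X$ such that
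$$
\nu_g(a,1)\le K\quad(a\in\C^n),\qquad
g^*\omega^n\ge K^{-1}\alpha^n\quad\text{outside }I(g).
$$
This set is invariant under translations and unitary transformations of
$\C^n$. Every $g\in\cF$ is locally biholomorphic outside $I(g)$, and a bound
for $|dg|$ at a point gives a bound for $|(dg)^{-1}|$ there. For elements of
$\cF$ we write $g_j\to g$ if the convergence holds outside an analytic set
$Z_g\supset I(g)$ of codimension at least two.

\begin{prop}\label{compact}
Every sequence in $\cF$ has a subsequence with $g_j\to g$ for some $g\in\cF$.
\end{prop}

\begin{proof}
By Lemma \ref{weak} we may assume that $g_j$ converges on $\C^n\setminus Z_0$
to a holomorphic map $g$. We have to deal with the components of $Z_0$ of
codimension one.

{\bf (1) The limit is meromorphic.}
Near a smooth point of $Z_0$ on such a component, take coordinates
$(\zeta,w)\in\C\times\C^{n-1}$ with $Z_0=\{\zeta=0\}$. By Fatou's lemma
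$g^*\omega$ has locally finite mass. So for almost every $w$ the punctured disc
$g(\cdot,w)$ has finite area and extends holomorphically to $\zeta=0$. Hence
there are $s>0$, a coordinate ball $W\subset X$ and a set $E$ of positive
measure such that $g(\zeta,w)\in W$ for $|\zeta|\le s$ and $w\in E$.

Let $w$ be near a density point of $E$ which belongs to $E$, and expand the
coordinates of $g(\cdot,w)$ in Laurent series on $|\zeta|=s$. The coefficients
of negative index are holomorphic in $w$ and vanish on $E$, so they vanish
identically. Thus $g$ extends holomorphically across an open part of every
component of $Z_0$ of codimension one. Since $X$ is compact K\"ahler, Siu's
extension theorem \cite[Theorem 1]{siu75} shows that such a map is meromorphic
on $\C^n$. The two inequalities defining $\cF$ pass to the limit, so $g\in\cF$.

It remains to prove convergence near a point $p\notin I(g)$ at which $Z_0$ is a
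smooth hypersurface. Choose coordinates centered at $p$ on a polydisc
$U=\{|\zeta|<2,\ |w|<2\}$, such that $Z_0\cap U=\{\zeta=0\}$ and $g|_U$ is
injective. Here $|w|$ is the maximum norm. We identify $U$ with $g(U)$, so that
$g=\id$. Then $e_j=g_j-\id$ tends to $0$ on $U\setminus Z_0$.

{\bf (2) A normalization.}
Let $\cA$ be the Banach algebra of series $\sum_{l\in\Z}a_l(w)\zeta^l$, with
$a_l$ holomorphic on $\{|w|<1\}$ and with finite norm $\sum_l\sup|a_l|$. Let
$P_+$ be the projection onto the series with $l\ge0$. By the Cauchy estimates,
$$
\|\partial^\beta e_j/\beta!\|_{\cA}\le\varepsilon_jC^{|\beta|},
\qquad\varepsilon_j\to0,
$$
for all multi-indices $\beta$. Taylor's formula shows that, for large $j$, the
map $a\mapsto-P_+(e_j\circ(\id+a))$ is a contraction of a fixed small ball of
$(P_+\cA)^n$. Its fixed point $a_j$ tends to $0$.

On the unit polydisc put $\Phi_j=\id+a_j$ and $G_j=g_j\circ\Phi_j$. Then
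$$
G_j=\id+b_j\qquad(1/4<|\zeta|<1,\ |w|<1),
$$
where $b_j$ contains only negative powers of $\zeta$. So $b_j$ is holomorphic
for $1/4<|\zeta|\le\infty$, vanishes at $\zeta=\infty$, and tends to $0$
uniformly for $|\zeta|\ge1/3$. We shall prove that $b_j\equiv0$ for large $j$.
Then $G_j=\id$ by the identity theorem, and $g_j=\Phi_j^{-1}$ converges to
$\id$ near $p$, as required.

{\bf (3) Rigid rational curves.}
Suppose that $b_j\not\equiv0$ along a subsequence. On the polydisc of radius
$3/4$ the maps $\Phi_j$ are biholomorphic onto their images for large $j$, and
the masses of $G_j^*\omega$ are bounded. Each $I(G_j)$ has codimension at least
two. By Fubini's theorem and Fatou's lemma, we can choose $w_0$ with
$|w_0|<3/4$ and a further subsequence such that:
\begin{itemize}
\item $b_j(\cdot,w_0)\not\equiv0$;
\item the disc $\{|\zeta|<3/4\}\times\{w_0\}$ does not meet $I(G_j)$;
\item the area of $G_j$ on this disc is bounded independently of $j$.
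\end{itemize}
Let $V\subset\C^n$ be a small ball about $0$. Consider the open set
$$
\cX_0=\{(\zeta,x)\in\C\times X:\ |\zeta|<1/2,\ \text{ or }\
|\zeta|<3/4\text{ and }x\in(\zeta,w_0)+V\}
$$
and the product $\cX_\infty=\{1/2<|\zeta|\le\infty\}\times V$. Glue them over
$1/2<|\zeta|<3/4$ by $x=(\zeta,w_0)+v$. The result is a complex manifold $\cX$,
independent of $j$, with a submersion onto $\PP^1$.

The maps $G_j(\cdot,w_0)$ and $b_j(\cdot,w_0)$ define a section
$C_j\subset\cX$ through the point $o=(\infty,0)$. These curves lie in a fixed
compact subset of $\cX$ and have bounded area. Infinitely many of them are
distinct, since $b_j(\cdot,w_0)$ is non-zero and tends to $0$.

The normal bundle of $C_j$ is the restriction of the vertical tangent bundle.
Over $|\zeta|<3/4$ it has the frame
$\partial G_j/\partial\zeta,\ \partial G_j/\partial w_1,\dots,
\partial G_j/\partial w_{n-1}$, because $G_j$ is locally biholomorphic along
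the disc. In the coordinate $v$, this frame consists of the columns of the
matrix $1+db_j$. That matrix is holomorphic and invertible on
$1/2<|\zeta|\le\infty$. The normal bundle is therefore trivial, and it has no
non-zero section vanishing at $o$.

Compact $1$-cycles close to $C_j$ are again sections. Hence $C_j$ is an
isolated point of the space $\mathcal C$ of compact $1$-cycles of $\cX$ passing
through $o$. Now $\mathcal C$ is a closed analytic subset of Barlet's cycle
space, which is a complex space. By Bishop's theorem, cycles of bounded area in
a fixed compact set form a relatively compact family (see \cite{bm} for both
facts). The irreducible components of a complex space are locally finite, so a
compact subset of $\mathcal C$ contains only finitely many isolated points of
$\mathcal C$. This is a contradiction.
\end{proof}

\subsection{Lifts.}

Let $g,h\in\cF$ and let $\Omega\subset\C^n$ be a domain. A holomorphic map
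$\varphi:\Omega\to\C^n$ is called a {\it lift of $g$ through $h$} if
$h\circ\varphi=g$ near some point $z$ with $z\notin I(g)$ and
$\varphi(z)\notin I(h)$. The identity then holds at all such points, and
$\varphi$ is locally biholomorphic there.

\begin{lem}\label{extend}
Suppose that $g_j\to g$ and $h_j\to h$ in $\cF$, and that $A$ is an affine lift
of $g$ through $h$. Given $r>0$, there are, for large $j$, lifts
$\varphi_j:B(r)\to\C^n$ of $g_j$ through $h_j$ which converge uniformly to $A$.
Any sequence of such lifts converging uniformly to $A$ on a smaller ball agrees
there with $\varphi_j$ for large $j$.
\end{lem}

\begin{proof}
The set $Z=Z_g\cup A^{-1}(Z_h)$ has codimension at least two. If $z\notin Z$,
then the maps $h_j$ with $j$ large are injective on a fixed neighborhood of
$A(z)$. So on a fixed neighborhood of $z$ there is a unique lift close to $A$,
and it converges to $A$. This proves the uniqueness assertion. It also gives
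the lifts on every relatively compact open subset of $\C^n\setminus Z$.

In suitable affine coordinates, a point of $Z$ is the center of a small
polydisc $\Delta^2\times\Delta^{n-2}$ such that
$\partial(\Delta^2)\times\overline{\Delta^{n-2}}$ does not meet $Z$. By
Hartogs' theorem the lifts extend to this polydisc, and by the maximum
principle they still converge to $A$. Thus $\overline{B(r)}$ is covered by
finitely many convex open sets carrying such lifts. They agree on overlaps by
uniqueness.
\end{proof}

\begin{lem}\label{bound}
There is $\Lambda>1$ such that $|dA|<\Lambda$ and $|(dA)^{-1}|<\Lambda$ for all
$g,h\in\cF$ and every affine lift $A$ of $g$ through $h$.
\end{lem}

\begin{proof}
For large $r$, the mean of $|dg|^2$ over $B(r)$ and the mean of $|dh|^2$ over
the ellipsoid $A(B(r))$ are at most a constant $C_1$ depending only on $K$ and
$n$. Hence there is a point $z$ with $|dg(z)|^2\le3C_1$ and
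$|dh(Az)|^2\le3C_1$. At this point $dA=(dh)^{-1}dg$, and all of
$dg$, $dh$ and their inverses are bounded in terms of $K$ and $n$.
\end{proof}

\begin{lem}\label{half}
Let $g,h\in\cF$. A lift $\varphi$ of $g$ through $h$ which is defined on a real
half-space of $\C^n$ and has bounded derivative is affine.
\end{lem}

\begin{proof}
We may assume that the half-space is
$\{(\zeta,w)\in\C\times\C^{n-1}:\mathrm{Re}\,\zeta<0\}$. By Liouville's theorem
$d\varphi$ is independent of $w$. Hence
$$
\varphi(\zeta,w)=c(\zeta)+Lw,
$$
where $c$ is holomorphic and $L:\C^{n-1}\to\C^n$ is linear and injective.

There is a constant $C$ with the following property:
\begin{quote}
$(*)$ for all $p,q\in\C^n$ there is $w$ such that $g$ is holomorphic at
$p+(0,w)$, $h$ is holomorphic at $q+Lw$, and $|dg|,|dh|\le C$ at these points.
\end{quote}
Otherwise take $p_j,q_j$ for which $(*)$ fails with $C=j$. By Proposition
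\ref{compact} we may assume that $g(p_j+\cdot)$ and $h(q_j+\cdot)$ converge
outside sets of codimension at least two. These sets contain no hyperplane. So
a generic $w$ satisfies $(*)$ for all large $j$ with a fixed constant, which is
a contradiction.

Let $\Delta\subset\C$ be the largest open disc centered at $-1$ to which $c$
extends holomorphically. The extended map $\varphi$ is a lift on
$\Delta\times\C^{n-1}$. For $\zeta\in\Delta$, apply $(*)$ with $p=(\zeta,0)$
and $q=c(\zeta)$. From $d\varphi=(dh)^{-1}dg$ we see that $c'$ is bounded on
$\Delta$.

Suppose that $\Delta\ne\C$. Then $c$ extends continuously to
$\overline\Delta$. Let $\zeta_0\in\partial\Delta$, and let $w_0$ be given by
$(*)$ for $p=(\zeta_0,0)$ and $q=c(\zeta_0)$. With the local inverse of $h$ at
$c(\zeta_0)+Lw_0$ we have
$$
c(\zeta)=h^{-1}\bigl(g(\zeta,w_0)\bigr)-Lw_0
$$
for $\zeta\in\Delta$ near $\zeta_0$. The right side is holomorphic at
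$\zeta_0$. Thus $c$ extends across every point of $\partial\Delta$, contrary to
the choice of $\Delta$. Hence $\Delta=\C$, and the bounded entire map $c'$ is
constant.
\end{proof}

\subsection{Rigidity and periodicity.}

\begin{prop}\label{rigid}
Suppose that $g_j\to g$ and $h_j\to g$ in $\cF$. Then for large $j$ there are
affine maps $A_j$ with $h_j\circ A_j=g_j$ and $A_j\to\id$.
\end{prop}

\begin{proof}
Lemma \ref{extend} gives lifts $\varphi_j\to\id$ on $B(1)$. Let $r_j$ be the
supremum of the radii $r$ such that $\varphi_j$ is holomorphic on $B(r)$, after
extension, and satisfies
\begin{equation}\label{lip}
|d\varphi_j|\le\Lambda,\qquad|(d\varphi_j)^{-1}|\le\Lambda
\end{equation}
there. By Lemma \ref{extend}, $r_j\to\infty$. If $r_j=\infty$, then $\varphi_j$
is affine by Liouville's theorem. It therefore suffices to derive a
contradiction from the assumption that $r_j<\infty$ along a subsequence.

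By maximality there is $\xi_j\in\partial B(r_j)$ such that $\varphi_j$ has no
holomorphic extension to a neighborhood of $\xi_j$ satisfying \eqref{lip}.
Being Lipschitz, $\varphi_j$ extends continuously to $\overline{B(r_j)}$. Put
$$
\tilde g_j=g_j(\xi_j+\cdot),\quad
\tilde h_j=h_j(\varphi_j(\xi_j)+\cdot),\quad
\tilde\varphi_j=\varphi_j(\xi_j+\cdot)-\varphi_j(\xi_j).
$$
Then $\tilde\varphi_j$ is a lift of $\tilde g_j$ through $\tilde h_j$ on
$B(-\xi_j,r_j)$. Pass to a subsequence such that these balls converge to a
half-space $H$ with $0\in\partial H$, such that $\tilde g_j\to\tilde g$ and
$\tilde h_j\to\tilde h$ in $\cF$, and such that $\tilde\varphi_j$ converges
locally uniformly on $H$ to a map $A$.

The limit $A$ satisfies \eqref{lip}, so it is locally biholomorphic. At a
generic point of $H$ we may therefore pass to the limit in
$\tilde h_j\circ\tilde\varphi_j=\tilde g_j$. Thus $A$ is a lift of $\tilde g$
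through $\tilde h$. It is affine by Lemma \ref{half}, and it satisfies
\eqref{lip} with strict inequalities by Lemma \ref{bound}.

Lemma \ref{extend} now gives lifts $\psi_j\to A$ of $\tilde g_j$ through
$\tilde h_j$ on $B(1)$. For large $j$ they agree with $\tilde\varphi_j$ on a
ball in $H\cap B(1)$, hence on the convex set $B(1)\cap B(-\xi_j,r_j)$, and
they satisfy \eqref{lip} on $B(1/2)$. This contradicts the choice of $\xi_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Choose $K$ with $f\in\cF$. Let $G$ be the group of complex affine automorphisms
$A$ of $\C^n$ with $f\circ A=f$. By Lemma \ref{bound} their linear parts form a
bounded group, so $G$ acts by isometries of some euclidean metric. The group
$G$ is discrete, because $f$ is injective near some point.

Suppose that $\C^n/G$ is not compact. Then there are points $a_j$ whose
$G$-orbits have mutual distance at least $1$. By Proposition \ref{compact} we
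may assume that $f(a_j+\cdot)$ converges in $\cF$. Proposition \ref{rigid}
gives affine maps $A_j\to\id$ with
$$
f(a_{j+1}+A_j(z))=f(a_j+z).
$$
So $a_{j+1}+A_j(0)$ lies in the orbit of $a_j$. As $A_j(0)\to0$, this is a
contradiction. Hence $G$ is crystallographic. By Bieberbach's theorem its
translations form a lattice of rank $2n$.
\end{proof}

\section{Proof of Theorem \ref{crit}.}

We may assume that $k\ge1$. Put $\bar f=\pi\circ f$, and fix a K\"ahler form
$\omega_R$ on $R$. Let $\tau:\hat X\to X$ be a modification by a manifold such
that $\hat\pi=\pi\circ\tau$ is holomorphic. That $\pi$ is almost holomorphic
means that $\hat\pi(\tau^{-1}(I(\pi)))\ne R$.

{\bf (1) The Jacobian is constant.}
This step follows the method of \cite{nw}, \cite{cp} and \cite{cw}.
A compact K\"ahler manifold which is not uniruled has pseudoeffective canonical
bundle. This is proved in \cite{bdpp} in the projective case and in \cite{ou}
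in general. So $R$ carries a volume form $\mu$ which locally reads
$$
\mu=e^{\psi}\,i^{k^2}\,dx\wedge d\bar x,\qquad
dx=dx_1\wedge\dots\wedge dx_k,
$$
with $\psi\not\equiv-\infty$ plurisubharmonic. In particular
$\mu\le C\omega_R^k$.

For $\xi\in\Lambda^kT_X$ over $X\setminus I(\pi)$, put
$N(\xi)=e^{\psi\circ\pi}|(\pi^*dx)(\xi)|^2$. The function $\log N$ is
plurisubharmonic. It extends plurisubharmonically to the whole total space of
$\Lambda^kT_X$, since $I(\pi)$ has codimension at least two. By homogeneity
$N(\xi)\le C|\xi|^2$.

For a multi-index $J$ of length $k$, let $\partial_J$ be the corresponding
constant $k$-vector on $\C^m$, and put
$$
v_J=\log N(df(\partial_J)).
$$
This function is plurisubharmonic or identically $-\infty$, and it extends
across $I(f)$. We have $e^{v_J/k}\le C|df|^2$. By \eqref{unif} and the sub-mean
value inequality, $v_J$ is bounded above and hence constant. At least one of
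these constants is finite, because $f$ is non-degenerate.

Consequently the ratios of the $k\times k$ minors of $d\bar f$ have constant
modulus, and so they are constant. The kernel of $d\bar f$ is therefore
generically a fixed linear subspace. We obtain $\bar f=f'\circ\ell$, where
$\ell:\C^m\to\C^k$ is linear and surjective and $f':\C^k\to R$ is meromorphic.
Moreover $f'^*\mu$ is a positive constant multiple of the euclidean volume
form. Thus
\begin{equation}\label{jac}
f'^*\omega_R^k\ge c\,\alpha^k\quad\text{outside }I(f').
\end{equation}

{\bf (2) The map $\bar f$ is uniformly quadratic.}
This needs a proof, because $\pi$ is only meromorphic. Suppose that
$\nu_{\bar f}(a_j,1)\to\infty$. By Lemma \ref{weak} we may assume that
$f_j=f(a_j+\cdot)$ converges outside an analytic set $Z_0$ to a map $g$.

We claim that the image of $g$ is not contained in $I(\pi)$. Suppose that it
is, and let $Y$ be the smallest analytic subset of $X$ containing that image.
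The map $\tau^{-1}(Y)\to Y$ has local sections over a dense Zariski open subset
of $Y$. So on some ball $g=\tau\circ\hat g$ with $\hat g$ holomorphic. The map
$\hat\pi\circ\hat g$ has rank less than $k$. On $\Lambda^kT_{\hat X}$ we have
$$
N(d\tau(\xi))=e^{\psi\circ\hat\pi}|(\hat\pi^*dx)(\xi)|^2
$$
everywhere, since the logarithms of both sides are plurisubharmonic and agree
outside an analytic set. Hence $N(dg(\partial_J))=0$ on our ball, for all $J$.
But $N(df_j(\partial_J))$ equals the constant $e^{v_J}$, and $N$ is upper
semicontinuous. So $N(dg(\partial_J))\ge e^{v_J}$, which is positive for some
$J$. This proves the claim.

Write $\tau_*\hat\pi^*\omega_R=\theta+dd^c\chi$, where $\theta$ is smooth and
$\chi\le0$ is quasi-plurisubharmonic and smooth outside $I(\pi)$. If
$\theta\le C\omega$, then
$$
(\pi\circ f_j)^*\omega_R\le Cf_j^*\omega+dd^c(\chi\circ f_j)
$$
as currents. Let $u_j$ be the Newtonian potential of the trace measure of
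$Cf_j^*\omega$ restricted to $B(3)$. By \eqref{unif}, the $u_j$ are uniformly
bounded above on $B(3)$ and bounded in $L^1(B(3))$. The functions
$u_j+\chi\circ f_j$ are subharmonic on $B(3)$ and uniformly bounded above.

By the claim there is a point $z_0\in B(1)\setminus Z_0$ with
$g(z_0)\notin I(\pi)$. Near $z_0$ the functions $\chi\circ f_j$ are uniformly
bounded. It follows that $u_j+\chi\circ f_j$ is bounded in
$L^1_{\rm loc}(B(3))$, so its Laplacian has bounded mass on $B(1)$. This
Laplacian dominates the trace measure of $(\pi\circ f_j)^*\omega_R$, which
contradicts $\nu_{\bar f}(a_j,1)\to\infty$.

{\bf (3) Conclusion.}
By (2), the map $f'$ is uniformly quadratic. By \eqref{jac} and Theorem
\ref{key}, it descends to a torus $\C^k/\Gamma$. If $X$ is not uniruled we may
take $R=X$, and the last assertion follows with the help of Example
\ref{examples}(ii). \qed

\section{Proof of Theorem \ref{nonk} and of the Main Theorem.}

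\subsection{Reduction to three classes.}

Let $X'\to X$ be the blow-up of a point, with exceptional curve $E$. Let
$f':\C^2\to X'$ and $f:\C^2\to X$ be corresponding non-degenerate meromorphic
maps. Clearly $T_f\le CT_{f'}$. Conversely, $X'$ has a hermitian form
$C\omega-\Theta$, where $\Theta$ is a curvature form of $\mathcal O(E)$. By the
First Main Theorem, the order function of $f'$ with respect to $\Theta$ is
bounded below. Hence $T_{f'}\le CT_f+O(1)$. So we may assume that $X=S$ is
minimal.

The set $\C^2\setminus I(f)$ is simply connected, so $f$ lifts on it to every
unramified covering of $S$. In proving the bounds of the table we may thus
replace $S$ by a finite unramified covering. In particular we may assume that
Hopf and Kodaira surfaces are primary.

A minimal non-K\"ahler surface is a Kodaira surface, is properly elliptic, or
belongs to class VII \cite{bhpv}. For class VII we use the following two
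results.
\begin{itemize}
\item If $b_2(S)=0$, then $S$ is a Hopf or an Inoue surface (Bogomolov's
theorem; see \cite{te}).
\item If $b_2(S)>0$, then $S$ contains a global spherical shell
(\cite{gss}, \cite[Theorem 6.5]{vii}). It is then an Enoki surface, an
Inoue--Hirzebruch surface or an intermediate Kato surface. Parabolic Inoue
surfaces are counted among the Enoki surfaces.
\end{itemize}

In every case not listed in the table, the universal covering of $S$ carries a
negative plurisubharmonic function $G$ which is not constant on any open set.
For Inoue surfaces the covering is the product of a disc and $\C$. For
Inoue--Hirzebruch and intermediate surfaces $G$ is the Green function of
\cite{dlo}, which is non-constant and pluriharmonic outside the curves; see
also \cite[\S4]{fl}. A non-K\"ahler properly elliptic surface has no singular
fibers other than multiples of smooth curves, and its base orbifold is
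hyperbolic \cite{fm}. Its universal covering therefore maps non-constantly to
the disc.

The composite of $G$ with a lift of $f$ extends to a plurisubharmonic function
on $\C^2$ which is bounded above, hence constant. So in these cases $f$ is
degenerate.

\subsection{Hopf and Enoki surfaces: upper estimates.}

Let $S$ be a primary Hopf or an Enoki surface, and let $b=b_2(S)$. The normal
forms of Kodaira \cite{ko} (for $b=0$) and of Dloussky and Kohler \cite{dk}
(for $b\ge1$) give the following description. There is a map
$$
F(x,y)=(\lambda y^bx+Q(y),\ ty),\qquad 0<|\lambda|<1,\quad 0<|t|<1,
$$
with $Q$ a polynomial and $Q(0)=0$. There is a composite $\Pi:M\to\C^2$ of $b$
point blow-ups over the origin such that $\sigma=\Pi^{-1}\circ F$ is an open
embedding of $\C^2$ in $M$. Identify $\C^2\setminus\{0\}$ with its preimage in
$M$. Kato's gluing construction then yields a locally biholomorphic map
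$$
p:M\setminus\{\sigma(0)\}\to S,\qquad
p\circ\sigma=p\ \text{ on }\C^2\setminus\{0\}.
$$
The fundamental group of $S$ is infinite cyclic. The coordinate $y$ defines a
non-constant holomorphic function on the universal covering $\tilde S$, and
$y\circ\gamma=ty$ for a generator $\gamma$ of the deck group.

Put $P(z,w)=(z,1+zw)$. This map omits the origin and has Jacobian $z$. So
$f=p\circ P$ is holomorphic and non-degenerate. We estimate $\nu_f(0,r)$ for
large $r$.

Choose $0<\delta<1$ so small that $|Q(y)|\le(1-|\lambda|)/2$ for
$|y|\le\delta$. The bidisc $D=\{|x|<1,\ |y|<\delta\}$ satisfies
$F(\overline D)\subset D$. Note that $F$ is an automorphism of $\C\times\C^*$.
Let $q\in P(B(r))$ have non-zero second coordinate. We claim that
\begin{equation}\label{entry}
F^l(q)\in D\setminus F(D)\quad\text{for some }l\in\Z
\text{ with }|l|\le C\log r .
\end{equation}

Write $F^l(q)=(x_l,y_l)$. For some $l_0=O(\log r)$ we have $|y_{l_0}|<\delta$.
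Estimating step by step, we get $\log^+|x_{l_0}|\le C\log r\,(1+b\log r)$. By
the choice of $\delta$,
$$
|x_{l_0+j}|\le|\lambda|^j|t|^{bj(j-1)/2}|x_{l_0}|+\tfrac12\qquad(j\ge0).
$$
So $F^l(q)\in D$ for $l\ge C\log r$. On the other hand $\|q\|\ge1/(2r)$,
because $|z|\le1/(2r)$ implies $|1+zw|\ge1/2$ on $B(r)$. The iterates $F^j$
tend to $0$ exponentially fast on $D$. Hence $F^{-j}(q)\notin D$ for
$j\ge C\log r$. The least $l$ with $F^l(q)\in D$ satisfies \eqref{entry}.

Embed $M$ algebraically in some $\PP^N$, and let $\iota:\C^2\to\PP^N$ be the
rational map induced by $\Pi^{-1}$. The compact set
$\Pi^{-1}(\overline D)\setminus\sigma(D)$ does not contain $\sigma(0)$. So on
this set $p^*\omega\le C\omega_{FS}$, where $\omega_{FS}$ is the Fubini--Study
form. By \eqref{entry} and the identity $p\circ F^l=p$ on $\C\times\C^*$, we
have almost everywhere on $B(r)$
$$
f^*\omega\le C\sum_{|l|\le C\log r}(\iota\circ F^l\circ P)^*\omega_{FS}.
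$$
Now $F^l(x,y)=(\lambda_ly^{bl}x+Q_l(y),\,t^ly)$, where $Q_l$ is a Laurent
polynomial whose exponents are at most $b|l|+\deg Q$ in absolute value. Thus
$\iota\circ F^l\circ P$ is a rational map of degree at most $C(1+b|l|)$. A
rational map of degree $d$ into $\PP^N$ satisfies $\nu(0,r)\le d$ for all $r$.
Therefore
$$
\nu_f(0,r)\le C\log r\,(1+b\log r).
$$
Integration gives $T_f(r)=O((\log r)^2)$ if $b=0$, and
$T_f(r)=O((\log r)^3)$ if $b\ge1$.

\subsection{Hopf and Enoki surfaces: the lower estimate.}

Let $f:\C^2\to S$ be any non-degenerate meromorphic map. By Gauduchon's theorem
we may assume that $dd^c\omega=0$. The positive current $f^*\omega$ is the
direct image of a smooth $dd^c$-closed form on a resolution of the graph of
$f$. So it is $dd^c$-closed. Fix $r_0\ge1$ with
$\partial B(r_0)\cap I(f)=\emptyset$. The Lelong--Jensen formula for such
currents \cite{sk} gives
\begin{equation}\label{jensen}
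\begin{split}
\nu_f(0,r)-\nu_f(0,r_0)
&=\int_{B(r)\setminus B(r_0)}f^*\omega\wedge dd^c\log\|z\|^2\\
&=c\int_{\|e\|=1}\int_{r_0}^r
\Bigl|\frac{\partial}{\partial s}f(se)\Bigr|^2s\,ds\,de ,
\end{split}
\end{equation}
where $de$ is the invariant probability measure on the unit sphere.

Choose a smooth function $\eta$ on $\tilde S$ with
$\eta\circ\gamma=\eta+\log|t|$. Both $d\eta$ and $\log|y|-\eta$ descend to $S$.
Hence $d\eta$ is bounded and $\log|y|\le\eta+C$.

Let $\tilde f$ be a lift of $f$ to $\tilde S$ over $\C^2\setminus I(f)$. Then
$y\circ\tilde f$ extends to a non-constant entire function. So the mean of
$\log^+|y\circ\tilde f|$ over $\partial B(r)$ is at least $c\log r-C$. The same
follows for the mean of $\max(\eta\circ\tilde f,0)$. We integrate along rays
and use the Cauchy--Schwarz inequality and \eqref{jensen}:
$$
c\log r-C\le C\int_{\|e\|=1}\int_{r_0}^r
\Bigl|\frac{\partial}{\partial s}f(se)\Bigr|\,ds\,de
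\le C(\log r)^{1/2}\,\nu_f(0,r)^{1/2}.
$$
Thus $\nu_f(0,r)\ge c\log r$ and $T_f(r)\ge c(\log r)^2$ for large $r$.

\subsection{Kodaira surfaces.}

A primary Kodaira surface is a quotient of $\C^2$ by a group of maps of the
form $(x,y)\mapsto(x+a,\ y+\bar ax+a')$ \cite{ko}. The hermitian metric
$|dx|^2+|dy-\bar x\,dx|^2$ descends to it. For the covering map this gives
$T(r)=O(r^4)$.

A non-degenerate meromorphic map $f$ lifts, by Hartogs' theorem, to an entire
map $(f_1,f_2)$ with $f_1$ non-constant. If $f_1$ is not affine, then
$\int_{B(r)}|df_1|^2\alpha^2\ge cr^6$. Otherwise we may assume, after a unitary
change of coordinates, that $f_1=\kappa z+\kappa'$ with $\kappa\ne0$. The
function $\bar z$ is orthogonal to the holomorphic functions in $L^2(B(r))$, so
$$
\int_{B(r)}\Bigl|\frac{\partial f_2}{\partial z}
-\bar f_1\frac{\partial f_1}{\partial z}\Bigr|^2\alpha^2
\ge|\kappa|^4\int_{B(r)}|z|^2\alpha^2=cr^6.
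$$
In both cases $T_f(r)\ge cr^4$ for large $r$. This completes the proof of
Theorem \ref{nonk}. \qed

\subsection{Proof of the Main Theorem \ref{main}.}

If $X$ is K\"ahler and not rational, the proof in \cite[\S2]{nw} shows that
every non-degenerate $f$ satisfies $T_f(r)\ge cr^2$ for large $r$. If $X$ is
rational, a birational map $\C^2\to X$ has order $0$. Together with Theorem
\ref{nonk}, this proves (i) and (ii).

For (iii), one direction is Example \ref{examples}(ii). For the other we apply
Theorem \ref{crit}. If $k=2$ there is nothing more to prove. If $k=1$, then $R$
is an elliptic curve and $X$ is birational to $R\times\PP^1$. If $k=0$, then
$X$ is rational. In the last two cases $X$ is a meromorphic image of a product
of two elliptic curves. \qed

\section{Problems.}

The uniformity in \eqref{unif} is used in Proposition \ref{rigid}, where we
take limits of translates at points which we cannot choose. The bound
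$T_f(r)=O(r^2)$ controls $\nu_f(a,1)$ only on average, and it still makes the
functions $v_J$ of \S3 constant. We do not know whether this is enough.

\begin{prob}
Does Theorem \ref{crit} remain true if one assumes only $T_f(r)=O(r^2)$?
\end{prob}

There is one gap in the table of Theorem \ref{nonk}.

\begin{prob}
Does every non-degenerate meromorphic map from $\C^2$ to an Enoki surface
satisfy $T_f(r)\ge c(\log r)^3$ for large $r$?
\end{prob}

The question raised in \cite[\S4]{nw}, whether order less than two forces a
compact K\"ahler manifold of dimension at least three to be unirational, is not
settled by our results.

\end{document}
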